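\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\eH}{e_{\mathrm{H}}}
\newcommand{\Eb}{E^{\mathrm{Bog}}}
\newcommand{\Hrot}{H_{\mathrm{rot}}}
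\newcommand{\st}{\mathrm{st}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\tJ}{\widetilde{\mathcal{J}}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bosons with a broken continuous symmetry]{Bosons with a broken continuous symmetry: rotor approximation and tower of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ trapped bosons in the mean-field limit, when the Hamiltonian is invariant under a compact connected Lie group and the Hartree minimizers form a non-degenerate isotropic orbit. We prove Anderson's tower-of-states picture for this system. Below the first Bogoliubov excitation, the eigenvalues correspond one to one to those of a quantum rotor on the orbit, with the Thouless--Valatin moment of inertia. The levels live on the scale $N^{-1}$, and each fixed level is determined up to $O(N^{-2})$. For the antiferromagnetic spin-one gas we check the hypotheses at all coupling strengths. This gives the singlet ground state, its fragmentation and the asymptotics of the spectral gap, which the single-mode approximation strictly overestimates.
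\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bogoliubov's theory describes the low-lying spectrum of a weakly interacting Bose gas by independent oscillators, obtained by quantizing the Hessian of the Hartree energy. In the mean-field limit this is a theorem when the Hartree minimizer is unique and non-degenerate~\cite{Sei11,GreSei13,LNSS}. For interactions of positive type the eigenvalues have even been expanded to all orders in $1/N$~\cite{BPS}.

A spontaneously broken continuous symmetry rules out both uniqueness and non-degeneracy. The minimizers form a continuous family and the Hessian has zero modes. In the cases studied here, the Bogoliubov Hamiltonian has continuous spectrum down to its bottom. It then gives no information on the spectral gap, nor on the degeneracy and quantum numbers of the ground state.

The expected answer goes back to Anderson~\cite{And52}. The order parameter should move on the manifold of minimizers like a rigid body whose moment of inertia is proportional to $N$. Quantizing this motion gives a \emph{tower of states} on the energy scale $1/N$, far below the oscillator modes. Thouless and Valatin~\cite{ThoVal62} identified the moment of inertia with the self-consistent response to a field coupled to the broken generators.

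We prove this picture for the Hamiltonian
\begin{equation}\label{eq:HN}
H_N=\sum_{i=1}^N T_i+\frac{1}{N-1}\sum_{1\le i<k\le N}w_{ik},
\end{equation}
invariant under a compact connected Lie group $G$. Let $\eH$ and $\Eb$ be the Hartree and Bogoliubov energies. Let $E_n(N)$ be the eigenvalues of $H_N$, and $e_n(N)$ those of a rotor Hamiltonian on the orbit of minimizers, defined below. Our main estimate is
\begin{equation}\label{eq:intro main}
\boxed{\;\Big|E_n(N)-N\eH-\Eb-\frac{e_n(N)}{N}\Big|\le \frac{C\,(1+|e_n(N)|)^{3/2}}{N^2}.\;}
\end{equation}
It holds uniformly up to any energy below the first Bogoliubov excitation, and also within each symmetry sector.

A basic example is the spin-one gas with antiferromagnetic interactions. Law, Pu and Bigelow~\cite{LPB} and Ho and Yip~\cite{HoYip} predicted a fragmented singlet ground state, which has since been observed~\cite{EQDG}. Their analysis freezes all particles in one spatial orbital. For the full Hamiltonian we find that the low-lying states are multiplets of total spin $S\equiv N \pmod 2$, one for each such $S$, with energies
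\begin{equation}\label{eq:intro spin}
\boxed{\;N\eH+\Eb+\frac{c_0}{N}+\frac{S(S+1)}{2NI}+O\Big(\frac{(1+S)^3}{N^2}\Big).\;}
\end{equation}
The constant $I$ is explicit, and strictly larger than its single-mode value.

Let us compare with earlier rigorous results. For lattice systems with long-range order, Koma and Tasaki~\cite{KomTas94} and Tasaki~\cite{Tas19} construct a growing number of low-lying states. Their variational method bounds the energies from above. It does not count the levels or give the moment of inertia. The full tower is known in solvable models, such as that of Lieb and Mattis~\cite{LieMat62} and the single-mode model just mentioned. For mean-field bosons, Nam and Seiringer~\cite{NamSei15} treat finitely many non-degenerate minimizers. In the degenerate case they construct eigenvalues of $H_N$ near Bogoliubov eigenvalues, and leave the full description of the spectrum open. Brooks and Seiringer~\cite{BroSei22} prove $E_1(N)=N\eH+\Eb+o(1)$ for translation-invariant gases, and point out that their method extends to other continuous symmetries. An error $o(1)$ does not resolve the tower. With finitely many degrees of freedom, wells that are submanifolds have been analyzed by semiclassical methods~\cite{HelSjo87,Del20}. We know of no earlier derivation of the tower for a Hamiltonian such as~\eqref{eq:HN}, which has infinitely many coupled modes.

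Our starting point is the work of Olgiati, Rougerie and Spehner~\cite{ORS} on bosons in a double well. There the relative phase of the two wells is a soft variable, and it is handled by two ideas. First, the conjugate variable, the population imbalance, is kept as a quantum number next to the Bogoliubov excitations. Second, the terms coupling it linearly to the excitations are removed by a shift of the creation operators proportional to the imbalance. The shift leaves a negative multiple of the squared imbalance, which in~\cite{ORS} is an error absorbed at small coupling. We carry both ideas over to a group orbit, with the broken charges in place of the imbalance. The negative term now becomes part of the answer, since it turns the bare moment of inertia into that of Thouless and Valatin. No smallness of the coupling is needed.

The results concern the mean-field scaling with bounded interactions. We make no claim about the thermodynamic limit.

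\section{Main statements}

\subsection{The Hamiltonian and its symmetry}

Let $\gH$ be an infinite-dimensional separable Hilbert space. The operator~\eqref{eq:HN} acts on the symmetric tensor power $\gH^N$.

\begin{assumption}[\textbf{One- and two-body operators}]\label{ass:op}\mbox{}\\
$T\ge0$ is self-adjoint on $\gH$ with compact resolvent. The operator $w$ is bounded and self-adjoint on $\gH\otimes\gH$, and commutes with the exchange of the factors. A compact connected Lie group $G$ acts on $\gH$ by a strongly continuous unitary representation $\rho$, such that $\rho(g)$ commutes with $T$ and $\rho(g)\otimes\rho(g)$ with $w$.
\end{assumption}

We write $\rho(e^X)=e^{-iL_X}$ for $X$ in the Lie algebra $\mathfrak g$, and $\rho_N=\rho^{\otimes N}$. The generators $L_X$ may be unbounded.

\medskip
\noindent\textbf{Hartree theory.} Let $\eH$ be the minimum of
\[
\cE[u]=\langle u,Tu\rangle+\tfrac12\langle u\otimes u,w\,u\otimes u\rangle
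\]
over unit vectors, and fix a minimizer $u_0$. It solves $hu_0=0$, where $h=T+W-\mu$, $\mu\in\R$, and $\langle f,Wf'\rangle=\langle f\otimes u_0,w\,f'\otimes u_0\rangle$. Let $P^\perp$ be the projection onto $\gH_\perp=\{u_0\}^\perp$. The second variation of $\cE$ at $u_0$ is the non-negative real quadratic form
\[
\cQ(v)=\langle v,(h+K_1)v\rangle+\Re\langle v\otimes v,w\,u_0\otimes u_0\rangle,\qquad v\in\gH_\perp,
\]
where $\langle f,K_1f'\rangle=\langle f\otimes u_0,w\,u_0\otimes f'\rangle$. By Lemma~\ref{lem:hartree}, $u_0$ is a smooth vector of $\rho$. We may thus define the mean charges and the Goldstone directions
\[
j(X)=\langle u_0,L_Xu_0\rangle,\qquad \cZ=\{-i(L_X-j(X))u_0:\ X\in\mathfrak g\}\subset\gH_\perp .
\]

\begin{assumption}[\textbf{Broken symmetry}]\label{ass:orbit}\mbox{}
\begin{itemize}
\item[$(i)$] The Hartree minimizers are exactly the vectors $e^{i\theta}\rho(g)u_0$.
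\item[$(ii)$] The zero set of $\cQ$ is $\cZ$, and $m:=\dim_\R\cZ\ge1$.
\item[$(iii)$] $j([X,Y])=0$ for all $X,Y\in\mathfrak g$.
\end{itemize}
\end{assumption}

Conditions $(i)$ and $(ii)$ say that the minimizer is as unique and non-degenerate as the symmetry allows. Condition $(iii)$ says that the orbit is isotropic. It is automatic if $G$ is abelian or if $j=0$. It excludes ferromagnets, for which the broken symmetry produces an exact degeneracy. Since $G$ is connected, $(iii)$ makes $j$ invariant under the adjoint action.

Let $G_0$ be the stabilizer of the line $\C u_0$, so that $\rho(g_0)u_0=\chi(g_0)u_0$ for a character $\chi$ of $G_0$. Fix an invariant scalar product on $\mathfrak g$, and let $\mathfrak m$ be the orthogonal complement of the Lie algebra of $G_0$. The map $X\mapsto-i(L_X-j(X))u_0$ is a bijection from $\mathfrak m$ onto $\cZ$. We pick a basis $X_1,\dots,X_m$ of $\mathfrak m$ and set $L_\alpha=L_{X_\alpha}-j(X_\alpha)$.

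\subsection{Second quantization and effective Hamiltonians}\mbox{}

\medskip
\noindent\textbf{Bogoliubov energy.} By the \emph{quantization} of a form $\langle v,Av\rangle+\Re\langle v\otimes v,B\rangle$ we mean the quadratic form
\[
\dG(A)+\tfrac12\sum_{i,k}\big(B_{ik}a_i^\dagger a_k^\dagger+\hc\big)
\]
on the bosonic Fock space. The Bogoliubov Hamiltonian $\bH$ is the quantization of $\cQ$ on the Fock space $\gF_\perp$ over $\gH_\perp$, and $\Eb$ is its infimum.

The \emph{stiff modes} are the elements of $\gH_\st=\gH_\perp\ominus\C\cZ$. Let $\bH_\st$ be the quantization of the restriction of $\cQ$ to $\gH_\st$. It has a simple lowest eigenvalue $E_\st$ and a spectral gap $\omega>0$ (Section~\ref{sec:shift}). The number $\omega$ is the lowest positive Bogoliubov frequency. We abbreviate
\[
E_*=N\eH+\Eb .
\]

\medskip
\noindent\textbf{Rotor Hamiltonian.} The Thouless--Valatin inertia tensor is the positive definite $m\times m$ matrix $I$ defined by
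\begin{equation}\label{eq:inertia}
\tfrac12\,p\cdot I^{-1}p=\min\big\{\cQ(v):\ v\in\gH_\perp,\ 2\Re\langle L_\alpha u_0,v\rangle=p_\alpha\ \text{ for all }\alpha\big\}.
\end{equation}
The rotor lives in the space
\[
\gK_N=\{F\in L^2(G):\ F(gg_0)=\chi(g_0)^{-N}F(g)\text{ for all }g_0\in G_0\},
\]
on which $G$ acts by left translations. The body-frame charges are
\[
(D_XF)(g)=-i\frac{d}{dt}F(ge^{tX})\Big|_{t=0}-Nj(X)F(g),\qquad D_\alpha=D_{X_\alpha}.
\]
Given $c_0\in\R$ and $b\in\R^m$ such that $\sum_\alpha b_\alpha X_\alpha$ is $G_0$-invariant, we set
\begin{equation}\label{eq:Hrot}
\Hrot=\frac12\sum_{\alpha,\beta}(I^{-1})_{\alpha\beta}D_\alpha D_\beta+\sum_\alpha b_\alpha D_\alpha+c_0 .
\end{equation}
This operator preserves $\gK_N$ and commutes with $G$. Its leading part does not depend on the basis $(X_\alpha)$.

For an irreducible representation $\pi$ of $G$, we call the $\pi$-isotypic component of a representation its \emph{sector} $\pi$. The sector $\gK_N^\pi$ is finite-dimensional. If $(Z_i)$ is an orthonormal basis of $\mathfrak g$, then $\sum_iD_{Z_i}^2$ is bi-invariant. It therefore acts on the sector $\pi$ of $L^2(G)$ as a number $\kappa^2$, where $\kappa=\kappa_N(\pi)\ge0$ measures the distance between the charges of $\pi$ and $Nj$. On that sector $\|D_\alpha\|\le C\kappa$. Moreover $D_X$ vanishes on $\gK_N$ when $X$ is tangent to $G_0$. Hence
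\begin{equation}\label{eq:elliptic}
C^{-1}\kappa^2-C\le \Hrot\le C\kappa^2+C\qquad\text{on }\gK_N^\pi .
\end{equation}

\subsection{Main theorems}

Let $E_n^\pi(N)$ and $e_n^\pi(N)$ be the eigenvalues of $H_N$ and $\Hrot$ in the sector $\pi$, in increasing order and with multiplicity. We set them equal to $+\infty$ when $n$ exceeds the dimension of the sector. The eigenvalues on the whole spaces are $E_n(N)$ and $e_n(N)$.

\begin{theorem}[\textbf{Tower of states}]\label{thm:main}\mbox{}\\
Under Assumptions~\ref{ass:op} and~\ref{ass:orbit}, there are $N$-independent coefficients $b$ and $c_0$ in~\eqref{eq:Hrot} with the following property. For every $0<\omega'<\omega$ there are $C$ and $N_0$ such that, for $N\ge N_0$ and all $\pi$ and $n$ with
\begin{equation}\label{eq:window}
\min\big\{E_n^\pi(N)-E_*,\ N^{-1}e_n^\pi(N)\big\}\le\omega',
\end{equation}
both eigenvalues are finite and
\begin{equation}\label{eq:main}
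\Big|E_n^\pi(N)-N\eH-\Eb-\frac{e_n^\pi(N)}{N}\Big|\le \frac{C\,(1+\kappa_N(\pi))^3}{N^2}.
\end{equation}
Moreover, \eqref{eq:intro main} holds for all $n$ such that $e_n(N)\le\omega'N$.
\end{theorem}

Some comments:

\medskip
\noindent\textbf{1}. The theorem gives a complete list of the levels. In particular, a representation that does not occur in $\gK_N$ does not occur below $E_*+\omega'$.

\medskip
\noindent\textbf{2}. The coefficients $b$ and $c_0$ come from a finite recursion in Section~\ref{sec:rotor}. The constant $c_0$ drops out of all level spacings. One has $b=0$ whenever $G_0$ fixes no non-zero vector of $\mathfrak m$.

\medskip
\noindent\textbf{3}. Take a gas rotating in an axisymmetric trap, with $G=U(1)$ generated by the angular momentum $L$. Vortices may break the symmetry, see~\cite{Sei02} for the Gross--Pitaevskii functional. Suppose that $u_0$ has $q$-fold symmetry, with angular momenta equal to $\ell_0$ modulo $q$, and that Assumption~\ref{ass:orbit} holds. Then the tower has one state for each $\ell\equiv N\ell_0\pmod q$, with energy
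\[
E_*+\frac{(\ell-N\langle u_0,Lu_0\rangle+Ib)^2}{2NI}+\frac{c_0-Ib^2/2}{N}
\]
up to the error in~\eqref{eq:main}. So the ground state is at most doubly degenerate. We do not verify the assumption for vortex states.

\medskip
We can also describe the states of the tower and their dynamics. Reduced density matrices $\gamma^{(k)}_\Psi$ are normalized to have trace $\|\Psi\|^2$.

\begin{theorem}[\textbf{Rotor states and their evolution}]\label{thm:states}\mbox{}\\
Under the same assumptions there are $G$-equivariant maps $\cJ:\gK_N\to\gH^N$, bounded uniformly in $N$, with the following properties. Let $F\in\gK_N$ be a unit vector in the span of the sectors with $\kappa_N(\pi)\le\kappa$.
\begin{itemize}
\item[$(i)$] If $\kappa\le R\sqrt N$ with $R$ fixed, then for all $t\in\R$
\[
\big\|e^{-it(H_N-E_*)}\cJ F-\cJ e^{-it\Hrot/N}F\big\|\le C_R\Big(\frac1{\sqrt N}+\frac{|t|(1+\kappa)^3}{N^2}\Big).
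\]
\item[$(ii)$] If $\kappa=o(\sqrt N)$, then for each $k$, in trace norm,
\[
\gamma^{(k)}_{\cJ F}-\int_G|F(g)|^2\,\big(|\rho(g)u_0\rangle\langle\rho(g)u_0|\big)^{\otimes k}dg\longrightarrow0 .
\]
\item[$(iii)$] A normalized eigenvector of $H_N$ with eigenvalue $E_*+o(1)$ is of the form $\cJ F+o(1)$, with $F$ as in $(ii)$ and in the same sectors.
\end{itemize}
\end{theorem}

For bounded $\kappa$, the rotor thus governs the evolution for all times $t\ll N^2$, well beyond its own time scale $N$.

\medskip
\noindent\textbf{The spin-one gas.} Let $\gH=L^2(\R^d;\C^3)$, with $G=SO(3)$ acting on $\C^3$ through the spin matrices $(\Sigma_\alpha)_{ik}=-i\epsilon_{\alpha ik}$. Take
\[
T=-\Delta+V,\qquad w=w_0(x-y)+w_2(x-y)\sum_{\alpha=1}^3\Sigma_\alpha\otimes\Sigma_\alpha .
\]
Here $V\ge0$ is locally bounded and tends to infinity. The functions $w_0,w_2\in L^1\cap L^\infty$ are real and even, with $\widehat w_0,\widehat w_2\ge0$ and $\int w_2>0$. Let $\varphi>0$ be the scalar Hartree minimizer for the interaction $w_0$. It is the unique ground state of $h=-\Delta+V+w_0*\varphi^2-\mu$, with eigenvalue zero (see~\cite[Section 2.1]{BPS}). Let $K$ be the operator with kernel $\varphi(x)w_2(x-y)\varphi(y)$, and set
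\begin{equation}\label{eq:I spin}
I=2\big\langle\varphi,(h+2K)^{-1}\varphi\big\rangle .
\end{equation}

\begin{corollary}[\textbf{Antiferromagnetic spin-one gas}]\label{cor:spin}\mbox{}\\
Assumption~\ref{ass:orbit} holds for this model. Let $0<\omega'<\omega$ and let $N$ be large. For each $S\equiv N\pmod2$ with $S(S+1)\le2I\omega'N$, there is a multiplet of total spin $S$ with energy~\eqref{eq:intro spin}. All other eigenvalues are at least $E_*+\omega'-o(1)$.

For even $N$ the ground state is a non-degenerate singlet. The spectral gap is $3/(NI)+O(N^{-2})$, and the one-body density matrix converges to $\frac13|\varphi\rangle\langle\varphi|\otimes\one_{\C^3}$. Finally,
\[
I>\langle\varphi,K\varphi\rangle^{-1}.
\]
\end{corollary}

The right side of the last inequality is the moment of inertia of the single-mode model of~\cite{LPB}. That model has the correct quantum numbers, but its level spacings are too large by an $N$-independent factor.

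\subsection{Sketch of proof}

The proof has four ingredients.

\medskip
\noindent$\bullet$ \emph{Completing the square} (Section~\ref{sec:shift}). In Bogoliubov's theory the broken charges become commuting momenta $p_\alpha$, coupled linearly to the stiff modes. A $p$-dependent shift decouples them. The shifted vacuum $\Xi$ is the intrinsic state of the rotor.

\medskip
\noindent$\bullet$ \emph{A map from the rotor space} (Section~\ref{sec:map}). We place $\Xi$ on top of the condensate $u_0$, rotate by $g$ and integrate against $F(g)$. Such superpositions go back to Peierls, Yoccoz and Thouless~\cite{PeiYoc57,PeiTho62}. The adjoint map replaces the excitation map of~\cite{ORS}.

\medskip
\noindent$\bullet$ \emph{A recursion} (Section~\ref{sec:rotor}). Under this map, $p_\alpha$ can be traded for $D_\alpha/\sqrt N$. This lets us do perturbation theory although $\bH$ has no gap.

\medskip
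\noindent$\bullet$ \emph{Completeness} (Section~\ref{sec:lower}). We show that every state below $E_*+\omega'$ overlaps with the range of the map. For this we localize the order parameter on the scale $N^{-1/2}$, in the spirit of Melin's inequality~\cite{Mel71}. Only an accuracy $o(1)$ is needed in this step.

\medskip
Throughout, $\eps=N^{-1/2}$, and $\cN$ is the number operator.

\section{The shifted Bogoliubov Hamiltonian}\label{sec:shift}

We use the following known facts, see~\cite[Theorem 2.1 and Appendix A]{LNSS}, \cite{NNS} and~\cite[Section 4]{BPS}.

\begin{lemma}[\textbf{Non-degenerate quadratic Hamiltonians}]\label{lem:quad}\mbox{}\\
Let $A$ be self-adjoint on a Hilbert space $\mathfrak h$, and let $B\in\mathfrak h\otimes_{\rm sym}\mathfrak h$. Suppose that $\langle v,Av\rangle+\Re\langle v\otimes v,B\rangle\ge c\|v\|^2$ with $c>0$. Then the quantization $\mathbb A$ of this form has the form domain of $\dG(A)$, and $\mathbb A\ge C^{-1}\dG(A)-C$. There is a unitary Bogoliubov transformation $\mathbb U$ with
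\[
\mathbb U^*\mathbb A\,\mathbb U=\inf\sigma(\mathbb A)+\dG(A'),\qquad \inf\sigma(A')>0 .
\]
The operators $\mathbb U^{\pm1}$ are bounded on each $D(\cN^k)$.
\end{lemma}

The ground state of $\mathbb A$ has a non-zero vacuum component. Indeed, it is annihilated by operators $a(Uf)+a^\dagger(\overline{Vf})$ with $U$ invertible, so its lowest non-zero component is annihilated by every $a(f)$.

\subsection{Completing the square}

We now choose the basis $(X_\alpha)$ so that the vectors $z_\alpha=-i\sqrt2L_\alpha u_0$ are orthonormal for $\Re\langle\cdot,\cdot\rangle$. Since $2\Im\langle L_\alpha u_0,L_\beta u_0\rangle=j([X_\alpha,X_\beta])=0$, they are orthonormal in $\gH_\perp$. The operators
\[
\hat p_\alpha=a^\dagger(L_\alpha u_0)+a(L_\alpha u_0)=\frac{i}{\sqrt2}\big(a^\dagger(z_\alpha)-a(z_\alpha)\big)
\]
commute. Diagonalizing them, we identify $\gF_\perp$ with $L^2(\R^m;\gF_\st)$, where $\gF_\st$ is the Fock space over $\gH_\st$. We write $\Phi(p)$ for the values of $\Phi\in\gF_\perp$.

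The form $\cQ$ is non-negative with zero set $\cZ$, so it is invariant under translations by $\cZ$. It differs from $\langle v,Tv\rangle$ by a bounded form, and $T$ has compact resolvent. Hence
\begin{equation}\label{eq:coercive}
\cQ(v)\ge c\,\mathrm{dist}(v,\cZ)^2 .
\end{equation}
In particular Lemma~\ref{lem:quad} applies to $\bH_\st$. Let $\Omega_\st$ be its normalized ground state, with positive vacuum component.

\begin{proposition}[\textbf{Shift of the stiff modes}]\label{pro:shift}\mbox{}\\
Formula~\eqref{eq:inertia} defines a positive definite matrix. There are $\xi_1,\dots,\xi_m\in\gH_\st\cap D(T)$ such that $\bH$ acts in the fiber over $p$ as
\begin{equation}\label{eq:fiber}
\bH(p)=\Eb+\tfrac12p\cdot I^{-1}p+\mathbb W_p(\bH_\st-E_\st)\mathbb W_p^*,
\end{equation}
where $\mathbb W_p=\exp\big(a^\dagger(p\cdot\xi)-a(p\cdot\xi)\big)$.
\end{proposition}

\begin{proof}
Write $v=2^{-1/2}\sum_\alpha(q_\alpha+ip_\alpha)z_\alpha+v'$ with $v'\in\gH_\st$. Then $p_\alpha=2\Re\langle L_\alpha u_0,v\rangle$, and $\cQ(v)$ does not depend on $q$. Since $z_\alpha\in D(T)$ by Lemma~\ref{lem:hartree}, there are vectors $r_\alpha\in\gH_\st$ and a matrix $I_0^{-1}$ such that
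\[
\cQ(v)=\tfrac12p\cdot I_0^{-1}p+2\Re\langle p\cdot r,v'\rangle+\Re\langle v',\mathcal Lv'\rangle .
\]
The real-linear self-adjoint operator $\mathcal L$ on $\gH_\st$ is invertible by~\eqref{eq:coercive}. With $\xi_\alpha=-\mathcal L^{-1}r_\alpha$ we obtain
\[
\cQ(v)=\tfrac12p\cdot I^{-1}p+\cQ(v'-p\cdot\xi),\qquad
(I^{-1})_{\alpha\beta}=(I_0^{-1})_{\alpha\beta}-2\Re\langle r_\alpha,\mathcal L^{-1}r_\beta\rangle .
\]
This is the matrix in~\eqref{eq:inertia}, and it is positive definite by~\eqref{eq:coercive}.

The normal ordering of $\hat p_\alpha\hat p_\beta$ is $\hat p_\alpha\hat p_\beta-\frac12\delta_{\alpha\beta}$. Therefore
\begin{equation}\label{eq:fiber0}
\bH(p)=\tfrac12p\cdot I_0^{-1}p-\tfrac14\tr I_0^{-1}+a^\dagger(p\cdot r)+a(p\cdot r)+\bH_\st .
\end{equation}
Conjugation by $\mathbb W_p$ replaces $a(f)$ by $a(f)-\langle f,p\cdot\xi\rangle$. So~\eqref{eq:fiber0} equals~\eqref{eq:fiber} with the constant $E_\st-\frac14\tr I_0^{-1}$ in place of $\Eb$. Concentrating near $p=0$ shows that this constant is the infimum of $\bH$.
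\end{proof}

\begin{defi}[\textbf{Intrinsic state}]\mbox{}\\
We define $\Xi\in\gF_\perp$ by $\Xi(p)=e^{-|p|^2/2}\,\mathbb W_p\Omega_\st$.
\end{defi}

By~\eqref{eq:fiber},
\begin{equation}\label{eq:Xi}
(\bH-\Eb)\Xi=\tfrac12\hat p\cdot I^{-1}\hat p\;\Xi .
\end{equation}
Fix $\lambda>0$ such that $\frac12p\cdot I^{-1}p+\lambda e^{-|p|^2}\ge\omega$ for all $p$. Splitting each fiber into the direction of $\Xi(p)$ and its orthogonal complement gives
\begin{equation}\label{eq:gap}
\langle\bH\rangle_\Phi+\lambda\int_{\R^m}|\langle\Xi(p),\Phi(p)\rangle|^2dp\ge(\Eb+\omega)\|\Phi\|^2 .
\end{equation}

The group $G_0$ acts on $\gF_\perp$ by the second quantization of $\overline{\chi(g_0)}\rho(g_0)$. This action commutes with $\bH$, preserves $\gF_\st$ and rotates $p$ orthogonally. The \emph{parity} $(-1)^\cN$ acts by $\Phi(p)\mapsto(-1)^\cN\Phi(-p)$. Both fix the vacuum, hence also $\Omega_\st$. The map $p\mapsto p\cdot\xi$ is $G_0$-equivariant. It follows that $\Xi$ is $G_0$-invariant and even.

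\subsection{Division by the momenta}

Let $\gF$ be the Fock space over $\gH$, and $\gF^\infty=\bigcap_kD(\cN^k)$ with its Fr\'echet topology. Let $\Gamma_g$ be the second quantization of $\rho(g)$. We call $\Phi\in\gF^\infty$ \emph{regular} if $g\mapsto\Gamma_g\Phi$ is smooth with values in $\gF^\infty$. The spaces of regular vectors in $\gF_\perp$ and $\gF_\st$ are denoted by $\cS$ and $\cS_\st$. Let $\cS_\bH$ be the set of $\Phi\in\cS$ in the form domain of $\bH$ for which $\bH\Phi$, defined weakly, belongs to $\cS$. The next lemma is proved in Appendix~\ref{app:reg}.

\begin{lemma}[\textbf{Regular vectors}]\label{lem:reg}\mbox{}
\begin{itemize}
\item[$(i)$] $\cS$ is stable under $\dG(P^\perp L_\alpha P^\perp)$. It is also stable under normal-ordered monomials on $\gF_\perp$ whose kernels are bounded operators built from $w$ and smooth vectors of $\rho$.
\item[$(ii)$] $\cS$ is the space of Schwartz functions from $\R^m$ to $\cS_\st$.
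\item[$(iii)$] $\Omega_\st\in\cS_\st$, and $(\bH_\st-E_\st)^{-1}$ preserves $\cS_\st\cap\{\Omega_\st\}^\perp$. The vectors $r_\alpha,\xi_\alpha$ are smooth, and $\Xi\in\cS_\bH$.
\end{itemize}
\end{lemma}

The following decomposition replaces the reduced resolvent of ordinary perturbation theory.

\begin{lemma}[\textbf{Solvability modulo the momenta}]\label{lem:div}\mbox{}\\
Every $\Phi\in\cS$ can be written as
\begin{equation}\label{eq:div}
\Phi=c(\Phi)\,\Xi+(\bH-\Eb)\Phi^0+\sum_{\alpha=1}^m\hat p_\alpha\Phi^\alpha ,
\end{equation}
with $c(\Phi)\in\C$, $\Phi^0\in\cS_\bH$ and $\Phi^\alpha\in\cS$ depending linearly and $G_0$-equivariantly on $\Phi$. If $\Phi$ has a definite parity, then $\Phi^0$ has the same parity and the $\Phi^\alpha$ have the opposite one. If $\Phi$ is odd, then $c(\Phi)=0$.
\end{lemma}

\begin{proof}
Set $c(\Phi)=\langle\Omega_\st,\Phi(0)\rangle$ and
\[
\Phi^0(p)=e^{-|p|^2/2}(\bH_\st-E_\st)^{-1}\big(\Phi(0)-c(\Phi)\Omega_\st\big).
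\]
By~\eqref{eq:fiber0} and Lemma~\ref{lem:reg}, $\Phi^0\in\cS_\bH$. The vector $\Upsilon=\Phi-c(\Phi)\Xi-(\bH-\Eb)\Phi^0$ belongs to $\cS$ and vanishes at $p=0$. Let $\vartheta\in C_c^\infty(\R^m)$ be radial and equal to one near $0$. Then~\eqref{eq:div} holds with
\[
\Phi^\alpha(p)=\vartheta(p)\int_0^1(\partial_\alpha\Upsilon)(tp)\,dt+(1-\vartheta(p))\frac{p_\alpha}{|p|^2}\Upsilon(p).
\]
The symmetry properties can be read off these formulas.
\end{proof}

\section{Mapping to the space of excitations}\label{sec:map}

\subsection{Excitations of one condensate}

We recall the construction of~\cite{LNSS}. For $\Phi=(\Phi_n)_{n\ge0}\in\gF_\perp$ let
\[
V_N\Phi=\sum_{n=0}^N\frac{a^\dagger(u_0)^{N-n}}{\sqrt{(N-n)!}}\,\Phi_n\in\gH^N .
\]
This map is unitary from $\{\cN\le N\}$ onto $\gH^N$, and we denote its inverse by $U_N$. It carries $\cN$ to $\cN_\perp=\dG(P^\perp)$. For $g_0\in G_0$ one has $\rho_N(g_0)V_N\Phi=\chi(g_0)^NV_N\Phi$ if $\Phi$ is $G_0$-invariant.

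Write $\dG_\perp(A)=\dG(P^\perp AP^\perp)$. For self-adjoint $A$ with $\langle u_0,Au_0\rangle=0$,
\begin{equation}\label{eq:onebody}
\eps\,U_N\dG(A)U_N^*=\Big(a^\dagger(Au_0)\sqrt{1-\cN/N}+\hc\Big)+\eps\,\dG_\perp(A).
\end{equation}
Complete $u_0$ to an orthonormal basis and let $w_{ikln}$ be the matrix elements of $w$. Using $hu_0=0$ one finds, as in~\cite{LNSS,NamSei15},
\begin{align}
U_N(H_N-N\eH)U_N^*={}&\dG_\perp(h)+\dG_\perp(K_1)\frac{N-\cN}{N-1}-\dG_\perp(W)\frac{\cN-1}{N-1}\notag\\
&+\frac{w_{0000}\,\cN(\cN-1)+2\mathbb K_4}{2(N-1)}\notag\\
&+\Big[\mathbb K_2\frac{\sqrt{(N-\cN)(N-\cN-1)}}{N-1}+\hc\Big]\label{eq:conj}\\
&+\Big[\big(\mathbb K_3-a^\dagger(P^\perp Wu_0)\,\cN\big)\frac{\sqrt{N-\cN}}{N-1}+\hc\Big].\notag
\end{align}
Here, with all indices running over the excited modes,
\[
\mathbb K_2=\tfrac12\sum w_{ik00}a_i^\dagger a_k^\dagger,\quad
\mathbb K_3=\sum w_{ikl0}a_i^\dagger a_k^\dagger a_l,\quad
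\mathbb K_4=\tfrac12\sum w_{ikln}a_i^\dagger a_k^\dagger a_la_n .
\]
Since $w$ is bounded, each $\mathbb K_l$ is bounded relative to $(\cN+1)^{l/2}$. Hence, for $N^{-1}\le\theta\le1$,
\begin{equation}\label{eq:form bound}
\pm\big(U_N(H_N-N\eH)U_N^*-\bH\big)\le C\sqrt\theta\,(\cN+1)\qquad\text{on }\{\cN\le\theta N\}.
\end{equation}

Let $J_\alpha=\dG(L_\alpha)$ on $\gH^N$. We expand the functions of $\cN/N$ and $1/N$ in~\eqref{eq:onebody} and~\eqref{eq:conj} by Taylor's formula. The region $\cN>N/2$ contributes $O(N^{-\infty})$ on $\gF^\infty$. This gives
\begin{align}
(H_N-N\eH)V_N\Phi&=V_N\Big(\bH\Phi+\sum_{l=1}^3\eps^l\bH_l\Phi+O(\eps^4)\Big),&&\Phi\in\cS_\bH,\label{eq:expH}\\
\eps J_\alpha V_N\Phi&=V_N\Big(\hat p_\alpha\Phi+\sum_{l=1}^3\eps^l\mathbb L_{\alpha,l}\Phi+O(\eps^4)\Big),&&\Phi\in\cS,\label{eq:expJ}
\end{align}
with remainders in the sense of $\gF^\infty$. The operators $\bH_l$ and $\mathbb L_{\alpha,l}$ do not depend on $N$, and preserve $\cS$ by Lemma~\ref{lem:reg}. They multiply the parity by $(-1)^l$ and $(-1)^{l+1}$ respectively. The $\bH_l$ commute with $G_0$, and $(\mathbb L_{\alpha,l})_\alpha$ transforms like $(\hat p_\alpha)_\alpha$.

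By Lemma~\ref{lem:reg}$(ii)$, the dense space $\cS$ is invariant under $e^{-is\cdot\hat p}$, so it is a core for $s\cdot\hat p$. Thus~\eqref{eq:expJ} and~\cite[Theorems VIII.25 and VIII.21]{ReeSim} give
\begin{equation}\label{eq:trotter}
U_Ne^{-i\eps s\cdot J}V_N\longrightarrow e^{-is\cdot\hat p}\quad\text{strongly, for each }s\in\R^m .
\end{equation}

\subsection{Superposing the condensates}

Near $G_0$ we use the coordinates $g=e^{s\cdot X}g_0$. We normalize the Haar measure by $dg=(1+O(|s|))\,ds\,dg_0$, with $dg_0$ a probability measure. Let $d(g)$ be the distance from $g$ to $G_0$. We have $\|P^\perp\rho(e^{s\cdot X})u_0\|^2=\frac12|s|^2+O(|s|^3)$, and so, by compactness,
\begin{equation}\label{eq:dist}
1-|\langle u_0,\rho(g)u_0\rangle|\ge c\,d(g)^2 .
\end{equation}

\begin{defi}[\textbf{Rotor map}]\mbox{}\\
For $\Phi\in\gF_\perp$ we define the $G$-equivariant map $\cJ[\Phi]:L^2(G)\to\gH^N$ by
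\[
\cJ[\Phi]F=(2\pi\eps)^{-m/2}\int_GF(g)\,\rho_N(g)V_N\Phi\,dg ,
\]
and we set $\cJ=\cJ[\Xi]$.
\end{defi}

Since $\Xi$ is $G_0$-invariant, $\cJ^*$ takes its values in $\gK_N$.

\begin{lemma}[\textbf{Almost orthogonality}]\label{lem:bound}\mbox{}\\
For measurable $\Phi:G\to\gF_\perp$,
\begin{equation}\label{eq:bound}
\Big\|\eps^{-m/2}\int_G\rho_N(g)V_N\Phi(g)\,dg\Big\|^2\le C\int_G\|(\cN+1)^{m/2}\Phi(g)\|^2dg .
\end{equation}
For fixed $\Phi,\Phi'\in\cS$ and every $n$,
\begin{equation}\label{eq:decay}
|\langle V_N\Phi,\rho_N(g)V_N\Phi'\rangle|\le C_n\big(1+\sqrt N d(g)\big)^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_g$ be the projection onto $\rho(g)u_0$ and $\cN_g=\dG(1-P_g)$. For $0<t\le1$ we have $e^{-t\cN_g/2}=A_g^{\otimes N}$, where $A_g=P_g+e^{-t/2}(1-P_g)$. The arithmetic-geometric mean inequality for operators~\cite{BhaKit90} gives
\[
\|A_gA_{g'}\|\le\tfrac12\|A_g^2+A_{g'}^2\|=1-\tfrac12(1-e^{-t})\big(1-|\langle\rho(g)u_0,\rho(g')u_0\rangle|\big).
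\]
With~\eqref{eq:dist} we deduce
\begin{equation}\label{eq:AO}
\|e^{-t\cN_g/2}e^{-t\cN_{g'}/2}\|\le e^{-ctNd(g^{-1}g')^2}.
\end{equation}
The operator $\int e^{-t\cN_g}dg$ has the same norm as the operator on $L^2(G;\gH^N)$ with kernel $e^{-t\cN_g/2}e^{-t\cN_{g'}/2}$. By Schur's test this norm is at most $C(tN)^{-m/2}$. Since $(1+n)^{-m}\le C\int_0^1t^{m-1}e^{-tn}dt$ for $n\ge0$, we get
\[
\int_G(1+\cN_g)^{-m}dg\le C\eps^m .
\]
Pairing the integral in~\eqref{eq:bound} with a unit vector and using the Cauchy--Schwarz inequality proves~\eqref{eq:bound}.

For~\eqref{eq:decay}, let $M=1+\sqrt Nd(g)$. The parts of $\Phi,\Phi'$ with $\cN>M$ have norm $O(M^{-n})$. The remaining parts contribute $O(e^{-cM})$, by~\eqref{eq:AO} with $t=1/M$.
\end{proof}

\begin{lemma}[\textbf{Scalar products}]\label{lem:overlap}\mbox{}\\
Let $\Phi,\Phi'\in\cS$ be $G_0$-invariant and $\Theta(s)=(2\pi)^{-m}\langle\Phi,e^{-is\cdot\hat p}\Phi'\rangle$. Then, on $\gK_N^\pi$,
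\[
\big\|\cJ[\Phi]^*\cJ[\Phi']-\langle\Phi(0),\Phi'(0)\rangle\big\|\le C\eps\kappa\int_{\R^m}|s||\Theta(s)|\,ds+o(1).
\]
The constant $C$ does not depend on $\Phi,\Phi'$, and the $o(1)$ is uniform in $\pi$.
\end{lemma}

\begin{proof}
For $F\in\gK_N^\pi$,
\[
(\cJ[\Phi]^*\cJ[\Phi']F)(g)=(2\pi\eps)^{-m}\int_G\langle V_N\Phi,\rho_N(g')V_N\Phi'\rangle F(gg')\,dg' .
\]
The integrand is invariant under $g'\mapsto g'g_0$. By~\eqref{eq:decay}, the complement of a fixed neighborhood of $G_0$ contributes $o(1)\|F\|$ in $L^2(G)$. In that neighborhood put $g'=e^{\eps s\cdot X}$. The phases $e^{\mp iN\eps j(s\cdot X)}$ coming from $\rho_N(g')$ and from $F(gg')$ cancel, and we are left with
\[
\int\Theta_N(s)\,e^{i\eps s\cdot D}F\,ds,\qquad\Theta_N(s)=(2\pi)^{-m}\langle V_N\Phi,e^{-i\eps s\cdot J}V_N\Phi'\rangle\,(1+O(\eps|s|)).
\]
By~\eqref{eq:trotter}, \eqref{eq:decay} and dominated convergence, $\Theta_N\to\Theta$ in $L^1$. It remains to use $\|e^{i\eps s\cdot D}F-F\|\le C\eps\kappa|s|\|F\|$ and $\int\Theta=\langle\Phi(0),\Phi'(0)\rangle$.
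\end{proof}

In particular,
\begin{equation}\label{eq:isometry}
\|\cJ^*\cJ-1\|\le C\eps\kappa+o(1)\qquad\text{on }\gK_N^\pi .
\end{equation}

\section{Derivation of the rotor Hamiltonian}\label{sec:rotor}

We write $\Pi_\alpha=\eps D_\alpha$, and $\Pi^\ba=\Pi_{\alpha_1}\cdots\Pi_{\alpha_r}$ for a word $\ba=(\alpha_1,\dots,\alpha_r)$.

\begin{proposition}[\textbf{Approximate intertwining}]\label{pro:inter}\mbox{}\\
There are coefficients $b,c_0$ as in~\eqref{eq:Hrot} and $G$-equivariant maps $\tJ$ with the following property. For every $R$, on each $\gK_N^\pi$ with $\kappa\le R\sqrt N$,
\begin{equation}\label{eq:inter}
\|\tJ-\cJ\|\le C_R\eps,\qquad\big\|(H_N-E_*)\tJ-N^{-1}\tJ\Hrot\big\|\le C_R\eps^4(1+\kappa)^3 .
\end{equation}
Moreover, on every $\gK_N^\pi$,
\begin{equation}\label{eq:rough}
\big\|(H_N-E_*)\cJ-\tfrac12\cJ\,\Pi\cdot I^{-1}\Pi\big\|\le C\eps(1+\eps\kappa).
\end{equation}
\end{proposition}

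\begin{proof}
\textbf{Step 1: two rules.} The operator $H_N$ commutes with $\rho_N(g)$. An integration by parts on $G$ gives, for smooth $F$ and $\Phi\in\cS$,
\[
\int_G(D_\alpha F)(g)\rho_N(g)V_N\Phi\,dg=\int_GF(g)\rho_N(g)J_\alpha V_N\Phi\,dg .
\]
Therefore~\eqref{eq:expH}, \eqref{eq:expJ} and~\eqref{eq:bound} yield
\begin{align}
(H_N-E_*)\cJ[\Phi]&=\cJ[(\bH-\Eb)\Phi]+\sum_{l=1}^3\eps^l\cJ[\bH_l\Phi]+O(\eps^4),&&\Phi\in\cS_\bH,\label{eq:R1}\\
\cJ[\Phi]\Pi_\alpha&=\cJ[\hat p_\alpha\Phi]+\sum_{l=1}^3\eps^l\cJ[\mathbb L_{\alpha,l}\Phi]+O(\eps^4),&&\Phi\in\cS.\label{eq:R2}
\end{align}
The remainders are in operator norm from $L^2(G)$ to $\gH^N$. Combining~\eqref{eq:Xi}, \eqref{eq:R1} and two applications of~\eqref{eq:R2} proves~\eqref{eq:rough}.

\medskip
\noindent\textbf{Step 2: recursion.} A \emph{term of degree $n$} is an operator
\begin{equation}\label{eq:term}
\eps^l\sum_{|\ba|=r}\cJ[\Phi_\ba]\Pi^\ba,\qquad l\ge1,\quad l+r=n,
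\end{equation}
where the $\Phi_\ba\in\cS$ are independent of $N$, have parity $(-1)^n$ and form a $G_0$-invariant tensor. Let $\mathcal O_n$ be the set of finite sums of terms of degree at least $n$ and of operators $B\,\Pi^\ba$ with $\|B\|=O(\eps^4)$.

For $n=1,\dots,4$ we construct $\cJ_n$ and $\mathfrak h_n$ such that
\begin{equation}\label{eq:induction}
(H_N-E_*)\cJ_n-\cJ_n\mathfrak h_n\in\mathcal O_n .
\end{equation}
The difference $\cJ_n-\cJ$ will be a sum of terms of degree less than $n$, with coefficients in $\cS_\bH$. The difference $\mathfrak h_n-\frac12\Pi\cdot I^{-1}\Pi$ will be a $G_0$-invariant sum of monomials $c\,\eps^l\Pi^\ba$, with $l\ge1$ and with $l+|\ba|$ even and less than $n$.

For $n=1$ take $\cJ_1=\cJ$ and $\mathfrak h_1=\frac12\Pi\cdot I^{-1}\Pi$. Then~\eqref{eq:induction} follows from the computation that gave~\eqref{eq:rough} and from the parities of $\bH_l$ and $\mathbb L_{\alpha,l}$.

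Suppose that~\eqref{eq:induction} holds for some $n\le3$. For each term~\eqref{eq:term} of degree exactly $n$ on its left side, decompose the $\Phi_\ba$ by Lemma~\ref{lem:div}. Add to $\cJ_n$ and $\mathfrak h_n$ the corrections
\[
\delta\cJ=-\eps^l\sum_\ba\cJ[\Phi_\ba^0]\Pi^\ba,\qquad\delta\mathfrak h=\eps^l\sum_\ba c(\Phi_\ba)\Pi^\ba .
\]
Note that $\delta\mathfrak h=0$ if $n$ is odd. The left side of~\eqref{eq:induction} changes by
\[
(H_N-E_*)\,\delta\cJ-\cJ\,\delta\mathfrak h-(\cJ_n-\cJ)\,\delta\mathfrak h-\delta\cJ\,\mathfrak h_{n+1}.
\]
The last two summands belong to $\mathcal O_{n+1}$. By~\eqref{eq:R1} and~\eqref{eq:div}, the first two cancel~\eqref{eq:term} modulo $\mathcal O_{n+1}$, except for
\[
\eps^l\sum_{\ba,\beta}\cJ[\hat p_\beta\Phi_\ba^\beta]\Pi^\ba=\eps^l\sum_{\ba,\beta}\Big(\cJ[\Phi_\ba^\beta]\Pi_\beta-\sum_{l'=1}^3\eps^{l'}\cJ[\mathbb L_{\beta,l'}\Phi_\ba^\beta]+O(\eps^4)\Big)\Pi^\ba .
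\]
Here we used~\eqref{eq:R2}. Since $\Phi_\ba^\beta$ has parity $(-1)^{n+1}$, the right side also belongs to $\mathcal O_{n+1}$. All these operations are $G_0$-equivariant, so the induction is complete.

The only corrections to $\mathfrak h_1$ have degree two. Thus
\[
\mathfrak h_4=\tfrac12\Pi\cdot I^{-1}\Pi+\eps\,b\cdot\Pi+\eps^2c_0=N^{-1}\Hrot ,
\]
with $b$ invariant. At this stage $b$ and $c_0$ are complex. We set $\tJ=\cJ_4$. On $\gK_N^\pi$, a term~\eqref{eq:term} has norm at most $C\eps^l(\eps\kappa)^r$. For $\eps\kappa\le R$ this is $O(\eps)$, and it is $O(\eps^4(1+\kappa)^3)$ if $l+r\ge4$, because $l\ge1$. This proves~\eqref{eq:inter}.

\medskip
\noindent\textbf{Step 3: the coefficients are real.} Without any restriction on $\kappa$, the two quantities in~\eqref{eq:inter} are bounded by $C\eps(1+\kappa)^q$ and $C\eps^4(1+\kappa)^q$ for some $q$. Let $F_N\in\gK_N$ be a sequence for which every $\|D_{Y_1}\cdots D_{Y_r}F_N\|$ is bounded in $N$. The number $\langle\tJ F_N,H_N\tJ F_N\rangle$ is real. Summing over the sectors and using~\eqref{eq:isometry}, we obtain
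\begin{equation}\label{eq:real}
\Im\langle F_N,\Hrot F_N\rangle=\big\langle F_N,(\Im b\cdot D+\Im c_0)F_N\big\rangle\longrightarrow0 .
\end{equation}
On a neighborhood of $G_0$ define $\zeta(e^{s\cdot X}g_0)=e^{ij(s\cdot X)}\chi(g_0)^{-1}$. Near the identity, $\zeta$ is the local character that integrates the Lie algebra character $ij$. Together with the invariance of $j$, this shows that $\partial_Y\zeta=ij(Y)\zeta$ for all left-invariant vector fields $\partial_Y$.

Let $f$ be smooth, right $G_0$-invariant and supported in this neighborhood. Then $F_N=\zeta^Nf$ belongs to $\gK_N$, and $D_Y\zeta^N=\zeta^N(-i\partial_Y)$. So~\eqref{eq:real} gives
\[
\big\langle f,(-i\Im b\cdot\partial+\Im c_0)f\big\rangle=0 .
\]
Taking $f$ real gives $\Im c_0=0$. By polarization, the invariant vector field $\Im b\cdot\partial$ then annihilates every such $f$. Hence $\Im b=0$.
\end{proof}

\section{Localization and lower bound}\label{sec:lower}

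The next estimate shows that the rotor map misses no low-lying state.

\begin{proposition}[\textbf{Gap above the rotor states}]\label{pro:lower}\mbox{}\\
With $\lambda$ as in~\eqref{eq:gap},
\[
\liminf_{N\to\infty}\ \inf\sigma\big(H_N-E_*+\lambda\cJ\cJ^*\big)\ge\omega .
\]
\end{proposition}

We use the quantum de Finetti theorem in the following form~\cite[Sections 2 and 3]{LNR}. Let $\Psi_N$ be normalized with $\langle\dG(T)\rangle_{\Psi_N}\le CN$. Along a subsequence, $\gamma^{(k)}_{\Psi_N}$ converges in trace norm to $\int(|v\rangle\langle v|)^{\otimes k}d\nu(v)$ for every $k$, where $\nu$ is a probability measure on the unit sphere of $\gH$.

\begin{proof}
Let $P_\Lambda$ be the finite-rank projection of Lemma~\ref{lem:hartree}. Let $A_1,\dots,A_r$ be a Hilbert--Schmidt orthonormal basis of the self-adjoint operators on $\Ran P_\Lambda$, extended by zero. Put
\[
x_i(u)=\langle u,A_iu\rangle,\qquad Y_i=\eps\,\dG(A_i).
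\]
The map $x$ embeds the orbit $G/G_0$ as a compact submanifold $\mathcal M\subset\R^r$. The group $G$ acts on $\R^r$ by orthogonal maps, and $x$ and $Y$ are equivariant.

\medskip
\noindent\textbf{Step 1: measuring the order parameter.} We first note that
\begin{equation}\label{eq:comm}
\|[Y_i,Y_k]\|+\|[Y_i,[Y_i,H_N]]\|+\|[Y_i,\cJ\cJ^*]\|\le C .
\end{equation}
The first two bounds hold because $w$ and $[A_i,T]$ are bounded. For the third, apply~\eqref{eq:onebody} to $\rho(g)^*A_i\rho(g)-x_i(\rho(g)u_0)$ and use~\eqref{eq:bound}. This gives $Y_i\cJ=\cJ f_i+B_i$, where $f_i$ is multiplication by the real function $\sqrt Nx_i(\rho(g)u_0)$ and $\|B_i\|\le C$. Hence $[Y_i,\cJ\cJ^*]=B_i\cJ^*-\cJ B_i^*$.

For $\ell\ge1$ and $y\in\R^r$ let
\[
\phi(t)=(2\pi\ell^2)^{-1/4}e^{-t^2/(4\ell^2)},\qquad M_y=\phi(Y_r-y_r)\cdots\phi(Y_1-y_1).
\]
Then $\int M_y^*BM_y\,dy=\mathcal C_1\cdots\mathcal C_r(B)$, where
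\[
\mathcal C_i(B)=\int_\R\phi(Y_i-t)B\,\phi(Y_i-t)\,dt=\mathbb E\big[e^{i\tau Y_i}Be^{-i\tau Y_i}\big]
\]
and $\tau$ is a centered Gaussian variable of variance $1/(4\ell^2)$. Each $\mathcal C_i$ is a positive contraction that fixes the identity. By~\eqref{eq:comm} and Taylor's formula in $\tau$, it changes $H_N$ by $O(\ell^{-2})$ and $\cJ\cJ^*$ by $O(\ell^{-1})$ in norm.

Again by~\eqref{eq:comm}, conjugation by $e^{i\tau Y_k}$ changes $Y_i$ by $O(|\tau|)$. Thus
\[
\mathcal C_{i+1}\cdots\mathcal C_r\big((Y_i-y_i)^2\big)\le2(Y_i-y_i)^2+C .
\]
Integrating next over $y_i$, and then over the remaining variables, we find $\int M_y^*|Y-y|^2M_y\,dy\le C\ell^2$. For $0<\eta\le1$ choose $\ell=\eta^{-1/3}$. Altogether,
\[
\inf\sigma(H_N+\lambda\cJ\cJ^*)\ge\inf_{y\in\R^r}\inf\sigma\big(H_N+\lambda\cJ\cJ^*+\eta|Y-y|^2\big)-C\eta^{1/3}.
\]

It therefore suffices to prove the following for fixed $\eta$. If $y_N\in\R^r$ and the unit vectors $\Psi_N$ satisfy
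\begin{equation}\label{eq:seq}
\big\langle H_N-E_*+\lambda\cJ\cJ^*+\eta|Y-y_N|^2\big\rangle_{\Psi_N}\to\omega_1\in[-\infty,\omega]
\end{equation}
along a subsequence, then $\omega_1=\omega$. Since $H_N\ge-CN$ and $\|Y_i\|\le\sqrt N$, the sequence $\eps y_N$ is bounded. Rotating by an element of $G$, we may assume that $x(u_0)$ is a point of $\mathcal M$ nearest to $\eps y_N$.

\medskip
\noindent\textbf{Step 2: states with many excitations.} Fix $0<\theta<1$. We claim that for some $c_\theta>0$ and large $N$,
\begin{equation}\label{eq:far}
H_N-N\eH+\eta|Y-y_N|^2\ge c_\theta N\qquad\text{on }\{\cN_\perp\ge\theta N/2\}.
\end{equation}
Otherwise there are unit vectors in this subspace on which the left side is at most $o(N)$, along a subsequence. We may assume $\eps y_N\to\bar y$. By lower semicontinuity, their de Finetti measure satisfies
\[
\int\big(\cE[v]-\eH+\eta|x(v)-\bar y|^2\big)\,d\nu(v)\le0 .
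\]
So $\nu$ lives on minimizers $v$ with $x(v)=\bar y$. In particular $\bar y\in\mathcal M$, and the nearest-point property forces $\bar y=x(u_0)$. By Lemma~\ref{lem:hartree}, $v\in\C u_0$ for $\nu$-almost every $v$. Then $\langle\cN_\perp\rangle/N\to0$, a contradiction.

\medskip
\noindent\textbf{Step 3: states with few excitations.} The operator $|Y-y|^2$ does not depend on the orthonormal basis of $\R^r$. Choose one whose first $m$ vectors span the tangent space of $\mathcal M$ at $x(u_0)$. The nearest-point property gives $(y_N)_\alpha=\sqrt Nx_\alpha(u_0)$ for $\alpha\le m$. Let $\phi_\alpha=a^\dagger(P^\perp A_\alpha u_0)+\hc$ We drop the other $r-m$ squares and use~\eqref{eq:onebody} and~\eqref{eq:form bound}. On $\{\cN\le\theta N\}$ this gives
\begin{equation}\label{eq:near}
U_N\big(H_N-N\eH+\eta|Y-y_N|^2\big)U_N^*\ge\bH+\frac\eta2\sum_{\alpha=1}^m\phi_\alpha^2-C\sqrt\theta\,(\cN+1).
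\end{equation}
Up to a constant, $\bH+\frac\eta2\sum\phi_\alpha^2$ is the quantization of
\[
\cQ(v)+\frac\eta2\sum_{\alpha=1}^m\big(2\Re\langle A_\alpha u_0,v\rangle\big)^2 .
\]
For $v\in\cZ$ the sum equals $|dx(v)|^2$, which is positive definite because $x$ is an embedding. With~\eqref{eq:coercive}, the whole form is coercive. Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:pinned}
\bH+\frac\eta2\sum_{\alpha=1}^m\phi_\alpha^2\ge c_\eta\,\dG_\perp(T+1)-C_\eta .
\end{equation}

\medskip
\noindent\textbf{Step 4: conclusion.} We localize in the number of excitations as in~\cite{LNSS}. Let $f_1^2+f_2^2=1$ be Lipschitz functions of $\cN_\perp/(\theta N)$, with $f_1$ supported in $[0,1]$ and $f_2$ in $[1/2,\infty)$. The operator $B=H_N+\eta|Y-y_N|^2$ is the sum of $\dG(h)$, which commutes with $\cN_\perp$, and of an operator of norm $O(N)$ that changes $\cN_\perp$ by at most two. The block of $B-f_1Bf_1-f_2Bf_2$ between $\cN_\perp=n$ and $\cN_\perp=n'$ is that of $B$ multiplied by $\frac12\sum_i(f_i(n)-f_i(n'))^2$. Hence
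\[
\|B-f_1Bf_1-f_2Bf_2\|\le C\theta^{-2}N^{-1}.
\]

Let $\Phi_N=U_Nf_1\Psi_N$ and take $C\sqrt\theta\le c_\eta/2$. From~\eqref{eq:seq}--\eqref{eq:pinned} we get, for large $N$,
\[
\langle\dG_\perp(T+1)\rangle_{\Phi_N}\le C_\eta,\qquad\|f_2\Psi_N\|\to0 ,
\]
with $C_\eta$ independent of $\theta$. Since $\dG_\perp(T+1)$ has compact resolvent, along a subsequence $\Phi_N$ and $U_N\Psi_N$ converge in norm to a unit vector $\Phi$.

We restrict the integral defining $\|\cJ^*\Psi_N\|^2$ to $g=e^{\eps s\cdot X}g_0$. Then~\eqref{eq:trotter}, Fatou's lemma and Plancherel's theorem give
\[
\liminf_{N\to\infty}\|\cJ^*\Psi_N\|^2\ge(2\pi)^{-m}\int|\langle e^{-is\cdot\hat p}\Xi,\Phi\rangle|^2ds=\int|\langle\Xi(p),\Phi(p)\rangle|^2dp .
\]
The right side is a bounded quadratic form in $\Phi$. We now drop the non-negative terms $\phi_\alpha^2$ in~\eqref{eq:near} and apply~\eqref{eq:gap} to $\Phi_N$. This gives $\omega_1\ge\omega-C_\eta\sqrt\theta$. Letting $\theta\to0$ concludes the proof.
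\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\omega'<\omega$ and a sector $\pi$. Let $\mathbf H=H_N-E_*$ and $\mathbf h=N^{-1}\Hrot$, both restricted to this sector. All constants below are independent of $\pi$. By Proposition~\ref{pro:lower}, for large $N$,
\begin{equation}\label{eq:Jstar}
\|\cJ^*\Psi\|\ge c\|\Psi\|\qquad\text{for }\Psi\in\Ran\one(\mathbf H\le\omega').
\end{equation}

\medskip
\noindent\textbf{Step 1: large charges.} Let $\Psi$ be a normalized eigenvector of $\mathbf H$ with eigenvalue $E\le\omega'$, and let $F=\cJ^*\Psi\in\gK_N^\pi$. By~\eqref{eq:rough} and~\eqref{eq:elliptic},
\[
E\|F\|^2=\langle\Psi,\mathbf H\cJ F\rangle\ge(c\eps^2\kappa^2-C\eps^2)\|F\|^2-C\eps(1+\eps\kappa)\|F\| .
\]
With~\eqref{eq:Jstar} this implies $\kappa\le R\sqrt N$ for a constant $R$. By~\eqref{eq:elliptic}, the same holds if $\mathbf h$ has an eigenvalue at most $\omega'$. So we may assume $\kappa\le R\sqrt N$.

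\medskip
\noindent\textbf{Step 2: the rotor map is bounded below.} Let $\vartheta$ be as in the proof of Lemma~\ref{lem:div}, and let $\Phi(p)=\vartheta(p/\sigma)e^{|p|^2}\Xi(p)$ with $\sigma>0$. This is an invariant element of $\cS$, and $\langle\Phi(p),\Xi(p)\rangle=\vartheta(p/\sigma)$. Lemma~\ref{lem:overlap} gives
\[
\|\cJ[\Phi]^*\cJ-1\|\le CR/\sigma+o(1)\qquad\text{on }\gK_N^\pi .
\]
We fix $\sigma$ so that this is at most $1/2$ for large $N$. Since $\cJ[\Phi]$ is uniformly bounded, $\cJ$ is uniformly bounded below on $\gK_N^\pi$. View $\tJ$ as a map from $\gK_N^\pi$ to the sector $\pi$ of $\gH^N$. By~\eqref{eq:inter} and~\eqref{eq:Jstar}, there is $c_1>0$ such that
\begin{equation}\label{eq:below}
\|\tJ F\|\ge c_1\|F\|,\qquad\|\tJ^*\Psi\|\ge c_1\|\Psi\|
\end{equation}
for $F\in\gK_N^\pi$ and $\Psi\in\Ran\one(\mathbf H\le\omega')$.

\medskip
\noindent\textbf{Step 3: matching the eigenvalues.} We use the argument of Davis and Kahan~\cite{DavKah70}. Let $\mathcal R=\mathbf H\tJ-\tJ\mathbf h$, so that $\|\mathcal R\|\le\delta:=C_R\eps^4(1+\kappa)^3$. For $E\in\R$ and $t>0$,
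\[
\one(\mathbf H>E+t)\,\tJ\,\one(\mathbf h\le E)=\int_0^\infty e^{-s\mathbf H}\one(\mathbf H>E+t)\,\mathcal R\,\one(\mathbf h\le E)e^{s\mathbf h}\,ds .
\]
This identity, and the same one with the roles of $\mathbf H$ and $\mathbf h$ exchanged, give
\begin{equation}\label{eq:DK}
\|\one(\mathbf H>E+t)\,\tJ\,\one(\mathbf h\le E)\|\le\frac\delta t,\qquad\|\one(\mathbf h>E+t)\,\tJ^*\one(\mathbf H\le E)\|\le\frac\delta t .
\end{equation}
Take $t=2\delta/c_1$. By~\eqref{eq:below}, $\one(\mathbf H\le E+t)\tJ$ is injective on $\Ran\one(\mathbf h\le E)$. Counting dimensions,
\[
E_n^\pi-E_*\le N^{-1}e_n^\pi+t\qquad\text{whenever }e_n^\pi<\infty .
\]
Likewise, for $E\le\omega'$ the map $\one(\mathbf h\le E+t)\tJ^*$ is injective on $\Ran\one(\mathbf H\le E)$. Hence
\[
N^{-1}e_n^\pi\le E_n^\pi-E_*+t\qquad\text{whenever }E_n^\pi-E_*\le\omega' .
\]
Under~\eqref{eq:window}, these two statements imply~\eqref{eq:main}.

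\medskip
\noindent\textbf{Step 4: the global ordering.} Apply~\eqref{eq:main} with some $\omega''\in(\omega',\omega)$. By~\eqref{eq:elliptic}, each matched pair satisfies
\[
f_-(e^\pi_l)\le N(E^\pi_l-E_*)\le f_+(e^\pi_l),\qquad f_\pm(e)=e\pm CN^{-1}(1+|e|)^{3/2}.
\]
For large $N$, both functions are increasing on the relevant range $-C\le e\le\omega N$. Let $e_n\le\omega'N$. The partners of the $n$ lowest rotor levels give $N(E_n-E_*)\le f_+(e_n)\le\omega''N$. Then each of the $n$ lowest levels of $H_N$ has a partner, and one of these partners is at least $e_n$. Thus $N(E_n-E_*)\ge f_-(e_n)$, and~\eqref{eq:intro main} follows.\qed

\subsection{Proof of Theorem~\ref{thm:states}}

All the maps are equivariant, so the operator bounds on individual sectors also hold on their orthogonal sums. Statement $(i)$ follows from~\eqref{eq:inter} and Duhamel's formula.

For $(ii)$, let $B$ be a $k$-body operator with $\|B\|\le1$, and let $B_N$ be its average over all $k$-tuples of particles. Put $f_B(g)=\langle(\rho(g)u_0)^{\otimes k},B(\rho(g)u_0)^{\otimes k}\rangle$. Expand $U_N\rho_N(g)^*B_N\rho_N(g)U_N^*-f_B(g)$ in creation and annihilation operators. Each term contains an excited mode or a factor $\cN/N$, and so carries at least one factor $\eps$. Applied to $\Xi$, the result is $O(\eps)$ in $\gF^\infty$, uniformly in $g$ and $B$. By~\eqref{eq:bound}, $B_N\cJ=\cJ f_B+O(\eps)$. With~\eqref{eq:isometry} we obtain
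\[
\langle\cJ F,B_N\cJ F\rangle=\langle F,f_BF\rangle+o(1)
\]
uniformly in $B$. This is the claim.

For $(iii)$, Theorem~\ref{thm:main} and~\eqref{eq:elliptic} show that the eigenvector lies in sectors with $\kappa=o(\sqrt N)$. In these sectors $\|\mathbf h\|=o(1)$, so $\one(\mathbf H\le\omega/2)$ has rank $\dim\gK_N^\pi$. By~\eqref{eq:DK}, $\one(\mathbf H>\omega/2)\tJ=O(\eps)$. By~\eqref{eq:below}, $\one(\mathbf H\le\omega/2)\tJ$ is then a bijection onto $\Ran\one(\mathbf H\le\omega/2)$, with uniformly bounded inverse. Hence the eigenvector equals $\cJ F+O(\eps)$ for some bounded $F$, and $\|F\|\to1$ by~\eqref{eq:isometry}.\qed

\subsection{Proof of Corollary~\ref{cor:spin}}

Let $\mathbf n_3$ be the third basis vector of $\C^3$ and $u_0=\varphi\,\mathbf n_3$. Write $\mathcal D_i(f)=\langle f,w_i*f\rangle\ge0$ and $m_\alpha(x)=\langle u(x),\Sigma_\alpha u(x)\rangle_{\C^3}$. For normalized $u$,
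\begin{equation}\label{eq:spin energy}
\cE[u]-\cE[u_0]=\langle u,hu\rangle+\tfrac12\mathcal D_0(|u|^2-\varphi^2)+\tfrac12\sum_{\alpha=1}^3\mathcal D_2(m_\alpha).
\end{equation}
All terms are non-negative, so $u_0$ is a minimizer. Moreover $\langle\varphi,K\varphi\rangle=\mathcal D_2(\varphi^2)>0$, because $\widehat w_2$ and $\widehat{\varphi^2}$ are continuous and positive at the origin. So $u$ is a minimizer if and only if $u=\varphi\zeta$ with $\zeta\in\C^3$ and $\bar\zeta\times\zeta=0$. This means that $\zeta$ is a real unit vector up to a phase, which proves Assumption~\ref{ass:orbit}$(i)$. Since $j=0$, condition $(iii)$ holds too.

Expanding~\eqref{eq:spin energy} to second order gives
\[
\cQ(v)=\langle v,hv\rangle+2\mathcal D_0(\varphi\Re v_3)+2\sum_{\alpha=1,2}\langle\Im v_\alpha,K\Im v_\alpha\rangle .
\]
On $\gH_\perp$ this vanishes exactly when $v=\varphi\zeta$ with $\zeta\in\R^2\times\{0\}$. These vectors form $\cZ$, which proves condition $(ii)$.

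With the generators $\Sigma_1,\Sigma_2$, the constraints in~\eqref{eq:inertia} read $p_1=-2\langle\varphi,\Im v_2\rangle$ and $p_2=2\langle\varphi,\Im v_1\rangle$. The operator $h+2K$ is positive and invertible. The minimum of $\langle y,(h+2K)y\rangle$ under the constraint $2\langle\varphi,y\rangle=p$ is $p^2/(2I)$, with $I$ as in~\eqref{eq:I spin}. So the inertia tensor is $I$ times the identity.

The stabilizer is $G_0\simeq O(2)$, with $g_0\mathbf n_3=\chi(g_0)\mathbf n_3$. It fixes no non-zero vector of $\mathfrak m$, so $b=0$. The space $\gK_N$ consists of the functions on the sphere with parity $(-1)^N$. It contains each spin $S\equiv N\pmod2$ exactly once, and there $\Hrot=S(S+1)/(2I)+c_0$. The statements about the spectrum follow from Theorem~\ref{thm:main}. For even $N$, Theorem~\ref{thm:states} with constant $F$ gives the density matrix of the ground state.

Finally, by the Cauchy--Schwarz inequality,
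\[
1\le\langle\varphi,(h+2K)\varphi\rangle\langle\varphi,(h+2K)^{-1}\varphi\rangle=I\,\langle\varphi,K\varphi\rangle .
\]
Equality would make $(h+2K)\varphi=2(w_2*\varphi^2)\varphi$ proportional to $\varphi$, so that $w_2*\varphi^2$ would be constant. This is impossible, since that function is integrable on $\R^d$ with positive integral.\qed

\appendix

\section{The one-body Hartree problem}

\begin{lemma}[\textbf{Smoothness and embedding of the orbit}]\label{lem:hartree}\mbox{}\\
Under Assumption~\ref{ass:op}, $u_0$ and $Tu_0$ are smooth vectors of $\rho$. Consequently $L_Xu_0\in D(T)$, and $TL_Xu_0$ is smooth. If $\Lambda$ is large and $P_\Lambda=\one(T\le\Lambda)$, the map $g\mapsto P_\Lambda|\rho(g)u_0\rangle\langle\rho(g)u_0|P_\Lambda$ induces an embedding of $G/G_0$.
\end{lemma}

\begin{proof}
Define a real-cubic map $\mathsf n$ on $\gH$ by $\langle f,\mathsf n(u)\rangle=\langle f\otimes u,w\,u\otimes u\rangle$. Every $u=e^{i\theta}\rho(g)u_0$ solves $Tu+\mathsf n(u)=\mu u$ with the same $\mu$. Let $y\in\Ran P_\Lambda$ with $\|y\|<2$. For large $\Lambda$,
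\[
z\mapsto-(T-\mu)^{-1}(1-P_\Lambda)\,\mathsf n(y+z)
\]
is a contraction from the closed unit ball of $\Ran(1-P_\Lambda)$ into the ball of radius $1/2$. It is polynomial in $(y,z)$, so its fixed point $z(y)$ is smooth in $y$. Every $u$ as above satisfies
\[
u=P_\Lambda u+z(P_\Lambda u),\qquad P_\Lambda u\neq0 .
\]
The range of $P_\Lambda$ is a finite-dimensional representation of $G$, so $g\mapsto P_\Lambda\rho(g)u_0$ is smooth. Hence $\rho(g)u_0$ is smooth in $g$, and by the equation so is $T\rho(g)u_0$. Since $T$ is closed, we may differentiate to obtain the claim on $L_Xu_0$.

If $P_\Lambda\rho(g)u_0=e^{i\theta}P_\Lambda u_0$, the displayed formula gives $\rho(g)u_0=e^{i\theta}u_0$. So the stabilizer of $P_\Lambda|u_0\rangle\langle u_0|P_\Lambda$ is exactly $G_0$. The orbit map of a compact Lie group in a finite-dimensional representation embeds the quotient by the stabilizer.
\end{proof}

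\section{Regular vectors}\label{app:reg}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Call a bounded operator between tensor powers of $\gH$ \emph{regular} if its conjugate by $\rho(g)$ is norm-smooth in $g$. Operators built from $w$ and smooth vectors by products, tensor products and contractions are regular.

\medskip
\noindent$(i)$ A normal-ordered monomial with a bounded kernel is continuous on $\gF^\infty$, with bounds proportional to the norm of the kernel. Conjugation by $\Gamma_g$ conjugates the kernel. So monomials with regular kernels preserve regular vectors. The operator $\dG(L_X)$ does too, since $\Gamma_g\dG(L_X)\Phi=i\frac d{dt}\Gamma_{ge^{tX}}\Phi|_{t=0}$. Finally, $P^\perp L_\alpha P^\perp-L_\alpha$ is regular.

\medskip
\noindent$(ii)$ Let $P_0$ be the projection onto the span of $u_0,z_1,\dots,z_m$. It is regular, that is, $P_0^g=\rho(g)P_0\rho(g)^*$ is norm-smooth. For $g$ near the identity, let $R_g$ be the unitary part in the polar decomposition of
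\[
\rho(g)P_0+(1-P_0^g)(1-P_0).
\]
Then $R_g$ is norm-smooth and agrees with $\rho(g)$ on $\Ran P_0$. The unitary $S_g=R_g^*\rho(g)$ is the identity on $\Ran P_0$ and preserves $\gH_\st$.

The second quantizations $\Gamma(R_g)^{\pm1}$ are smooth families of continuous operators on $\gF^\infty$, each derivative costing one power of $\cN$. So $\Phi$ is regular if and only if $g\mapsto\Gamma(S_g)\Phi$ is smooth near the identity. The operator $\Gamma(S_g)$ acts only on the values $\Phi(p)\in\gF_\st$. By the Hermite expansion, $\gF^\infty\cap\gF_\perp$ is the space of Schwartz functions with values in $\gF^\infty\cap\gF_\st$. Hence $\Phi\in\cS$ if and only if $\Gamma(S_g)\Phi(p)$ is smooth in $g$ and Schwartz in $p$, with values in $\gF^\infty$. This is the claim.

\medskip
\noindent$(iii)$ On $\gF$ consider $\widehat\bH=\bH_\st+\dG(P_0)$. It satisfies the hypothesis of Lemma~\ref{lem:quad}, and its ground state is $\Omega_\st$. By Lemma~\ref{lem:hartree}, $\widehat\bH=\dG(T)+\mathbb B$, where $\mathbb B$ is quadratic with regular kernels. Let $z$ lie on a small circle around $E_\st$. By Lemma~\ref{lem:quad}, $(\widehat\bH-z)^{-1}$ is uniformly bounded on each $D(\cN^k)$. Moreover
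\[
\Gamma_g(\widehat\bH-z)^{-1}\Gamma_g^*=\big(\dG(T)+\Gamma_g\mathbb B\Gamma_g^*-z\big)^{-1},
\]
and $g\mapsto\Gamma_g\mathbb B\Gamma_g^*$ is norm-smooth from $D(\cN^{k+1})$ to $D(\cN^k)$. By the resolvent identity, the left side is a smooth family of operators on $\gF^\infty$, uniformly in $z$. So the resolvents preserve regular vectors. The same holds for the ground state projection and the reduced resolvent, which are contour integrals of them. Applying the projection to the vacuum shows that $\Omega_\st$ is regular.

The vectors $r_\alpha$ are smooth because $z_\alpha$ and $Tz_\alpha$ are. The operator $\mathcal L$, extended by the identity on $\Ran P_0$, is invertible and differs from $T$ by a regular real-linear operator. The same resolvent argument shows that $\xi_\alpha=-\mathcal L^{-1}r_\alpha$ is smooth.

Finally, $\Gamma_g\mathbb W_p\Omega_\st$ is obtained by applying the Weyl operator of $p\cdot\rho(g)\xi$ to $\Gamma_g\Omega_\st$. The map $(f,\Phi)\mapsto e^{a^\dagger(f)-a(f)}\Phi$ is smooth from $\gH\times\gF^\infty$ to $\gF^\infty$, with derivatives growing polynomially in $\|f\|$. With $(ii)$ this gives $\Xi\in\cS$. Since $\xi_\alpha\in D(T)$, the vector $\Xi$ is in the form domain of $\bH$, and~\eqref{eq:Xi} gives $\Xi\in\cS_\bH$.
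\end{proof}

\end{document}
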